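\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ol}{\overline}

\let\mod=\undefined
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Directing modules and linear fractions]{Orbit closures for
directing modules and algebras of linear fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobi\'nski and Zwara that an
indecomposable directing module over a tame algebra has a normal and
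Cohen--Macaulay orbit closure. Their toric deformation is replaced by
a change of coordinates and an elementary induction on algebras
generated by linear fractions.
\end{abstract}

\maketitle

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of arbitrary
characteristic. Let $A$ be a finite dimensional associative
$k$-algebra with identity. All $A$-modules are left modules of finite
dimension. The $A$-module structures on $k^d$ form an affine variety
$\mod_A (d)$, on which $\GL (d)$ acts by change of basis. The
structures isomorphic to a given module $M$ form one orbit $\calO_M$,
and we are interested in the singularities of its Zariski closure
$\ol{\calO}_M$.

Similarly, let $Q$ be a finite quiver with set of vertices $Q_0$ and
arrows $\alpha : s \alpha \to t \alpha$, and let $\bd = (d_x)_{x \in
Q_0}$ be a dimension vector. We write $\rep_Q (\bd)$ for the affine
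space of all families $P = (P_\alpha)$, where $P_\alpha$ is a $d_{t
\alpha} \times d_{s \alpha}$-matrix over $k$. The group $\GL (\bd) =
\prod_{x \in Q_0} \GL (d_x)$ acts on it by
\[
(g \cdot P)_\alpha = g_{t \alpha} P_\alpha g_{s \alpha}^{-1},
\]
and $\ol{\calO}_P$ is the closure of the orbit of $P$. By a theorem of
Bongartz~\cite{Bon}, each $\ol{\calO}_M$ is an associated fibre bundle
whose fibre is of the form $\ol{\calO}_P$.

For Dynkin quivers of types $\bbA$ and $\bbD$ all orbit closures are
normal and Cohen--Macaulay~\cite{BZ1, BZ2}, whereas both properties
can fail already for the Kronecker quiver~\cite{Zw}. Thus even over
tame algebras one needs a condition on the module. Recall that $A$ is
tame if, in each dimension, finitely many one-parameter families cover
the indecomposable $A$-modules up to isomorphism. An indecomposable
module is directing if it lies on no cycle of nonzero nonisomorphisms
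between indecomposable modules. Our purpose is to give a simple proof
of the following theorem of Bobi\'nski and
Zwara~\cite[Theorem~1.1]{BZ}.

\begin{theo} \label{theomain}
If $A$ is a tame algebra and $M$ is an indecomposable directing
$A$-module, then $\ol{\calO}_M$ is a normal Cohen--Macaulay variety.
\end{theo}

We start from the same point as~\cite{BZ}, namely from the earlier
result of Bobi\'nski and Skowro\'nski~\cite[Theorem~2]{BS}, combined
with~\cite{Bon}. We quote it with the corrected list of exceptional
cases, as recalled in~\cite[Section~1]{BZ}. It is the only result from
representation theory that we use, and we do not reprove it.

\begin{prop}[\cite{BS, Bon}] \label{propred}
Let $M$ be as in Theorem~\ref{theomain} and $d = \dim_k M$. There are
a quiver $Q$, a dimension vector $\bd$ and $P \in \rep_Q (\bd)$ such
that
\[
\ol{\calO}_M \simeq \GL (d) \times_{\GL (\bd)} \ol{\calO}_P
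\]
and one of the following conditions holds.
\begin{enumerate}
\item[(a)] $\ol{\calO}_P$ is a normal complete intersection.
\item[(b)] Either $Q$ or its opposite has the form
\[
\xymatrix@R=1.2pc{
& \cdots \ar[ld] & & \cdots \ar[ld] & \\
a & \cdots \ar[l] & z \ar[lu] \ar[l] \ar[ld] & & b \ar[lu] \ar[ld] \\
& \cdots \ar[lu] & & \cdots \ar[lu] &}
\]
with two paths from $b$ to $z$ and three paths from $z$ to $a$, of
arbitrary positive lengths. Moreover, $d_z = 2$ and $d_x = 1$ for $x
\neq z$.
\end{enumerate}
\end{prop}

The problem left open in~\cite{BS}, and solved in~\cite{BZ}, is
case~(b). The matrices $P_\alpha$ are known in this case, but we shall
need neither them nor the number of the paths. We say that a vertex
$z$ \emph{separates} a quiver $Q$ if $Q_0 \setminus \{ z \}$ is a
disjoint union of sets $Q^+$ and $Q^-$ such that every arrow is of one
of the four types
\[
Q^+ \to Q^+, \qquad Q^+ \to z, \qquad z \to Q^-, \qquad Q^- \to Q^-.
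\]
The next theorem covers case~(b) and
contains~\cite[Theorem~1.2]{BZ}.

\begin{theo} \label{theospec}
Assume that a vertex $z$ separates a finite quiver $Q$, that $d_z = 2$
and that $d_x = 1$ for $x \neq z$. Then $\ol{\calO}_P$ is normal and
Cohen--Macaulay for every $P \in \rep_Q (\bd)$. If $k$ has
characteristic zero, then $\ol{\calO}_P$ has rational singularities.
\end{theo}

By a \emph{linear fraction} over a field $F$ we mean a rational
function $l / l'$, where $l$ and $l' \neq 0$ are polynomials over $F$
of total degree at most one. Our main observation is that, in suitable
coordinates on $\GL (\bd)$, all entries of $g \cdot P$ are linear
fractions. This reduces Theorem~\ref{theospec} to the following fact.

\begin{theo} \label{theofrac}
Let $F$ be any field and let $f_1, \ldots, f_n$ be linear fractions in
the field $K = F (X_1, \ldots, X_m)$ of rational functions. Then the
algebra $F [f_1, \ldots, f_n]$ is integrally closed in $K$, hence
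normal, and it is Cohen--Macaulay. If $F$ has characteristic zero,
then it has rational singularities.
\end{theo}

Theorem~\ref{theofrac} is essentially known. For algebraically closed
$F$, the closure of the image of $(f_1, \ldots, f_n)$ in $(\bbP^1)^n$
is multiplicity-free by a result of Li~\cite{Li}, so its singularities
are governed by Brion's theorem~\cite{Br}; see
also~\cite[Theorem~4.1]{CDG}, and \cite{CCC, Kn, La} for further work
around Brion's theorem. Berget and Fink~\cite{BF} used these results
to study $\GL (r) \times (k^*)^n$-orbit closures of $r \times
n$-matrices. We use none of them and prove Theorem~\ref{theofrac}
directly. Induction by forgetting one factor $\bbP^1$ is an idea
from~\cite{Br}. Here we let the ground field vary as well: the last
generator can be either omitted or adjoined to $F$, and both
operations give an algebra of the same kind with fewer generators.

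The only earlier proof of Theorem~\ref{theomain} known to us is that
of~\cite{BZ}. It establishes the normality of a class of toric
varieties, finds $26$ binomial equations for the relevant ones,
reduces them to eight, verifies a Sagbi basis, and applies the
deformation theorem of~\cite{CHV}, which in turn relies on Hochster's
theorem on normal toric rings. The proof below needs no equations and
no deformation. Beyond Proposition~\ref{propred}, its tools are the
description of integral closure by valuation rings and the
Auslander--Buchsbaum formula.

Section~\ref{sectfrac} contains the proof of Theorem~\ref{theofrac}.
Theorems~\ref{theospec} and~\ref{theomain} are derived from it in
Section~\ref{sectorb}.

\section{Algebras of linear fractions} \label{sectfrac}

In the four lemmas below $F \subseteq K$ is an arbitrary field
extension, $B$ is a finitely generated $F$-subalgebra of $K$ which is
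\emph{integrally closed in $K$}, and $f \in K$ is transcendental over
$F$. We put
\[
R = B [f] \qquad \text{and} \qquad C = F (f) [B].
\]
Thus $C$ is the localization of $R$ with respect to $F [f] \setminus
\{ 0 \}$, and it is a finitely generated algebra over the field $F
(f)$. We show that the properties in Theorem~\ref{theofrac} pass from
$B$ and $C$ to $R$. The letter $T$ denotes an indeterminate.

\begin{lemm} \label{lemmnormal}
If $C$ is integrally closed in $K$, then so is $R$.
\end{lemm}

\begin{proof}
Let $w \in K$ be integral over $R$. Then $w \in C$, so $w = p (f) / h
(f)$, where $p \in B [T]$ and $h \in F [T]$ is monic, of degree $e$
say. Write $p = q h + r$ with $q, r \in B [T]$ and $\deg r < e$. The
element
\[
u = w - q (f) = r (f) / h (f)
\]
is integral over $R$, and it suffices to show that $u \in B$.

Being integrally closed in $K$, the ring $B$ is the intersection of
the valuation rings $V$ of $K$ which contain
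it~\cite[Theorem~10.4]{Ma}. Fix such a ring $V$. If $f \in V$, then $R
\subseteq V$, hence $u \in V$. If $f \notin V$, then $f^{-1}$ lies in
the maximal ideal of $V$. In this case $f^{-e} r (f)$ belongs to $V$
and $f^{-e} h (f)$ is a unit of $V$, so again $u \in V$.
\end{proof}

Consider the ideal $I = \{ b \in B \mid b f \in B \}$ of $B$. The next
lemma is classical (compare~\cite[(11.13)]{Na}); we include its proof.

\begin{lemm} \label{lemmseq}
Multiplication by $T - f$ and evaluation at $f$ give an exact sequence
of $B [T]$-modules
\begin{equation} \label{seq}
0 \to I [T] \xrightarrow{T - f} B [T] \to R \to 0.
\end{equation}
\end{lemm}

\begin{proof}
Multiplication by $T - f$ is injective on $K [T]$ and maps $I [T]$
into the kernel of the surjection $B [T] \to R$. Conversely, let $p$
be a nonzero element of this kernel, of degree $e \geq 1$ and with
leading coefficient $b$. The equation $b^{e - 1} p (f) = 0$ shows that
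$b f$ is integral over $B$, thus $b \in I$. The polynomial $p - (T -
f) b T^{e - 1}$ lies in the kernel and has smaller degree, so $p \in
(T - f) I [T]$ by induction.
\end{proof}

In particular, $R \simeq B [T]$ if $I = 0$. If $I \neq 0$, then $f$ is
a quotient of two elements of $B$, so $B$, $R$ and $C$ have the same
field of fractions.

\begin{lemm} \label{lemmCM}
If $B$ and $C$ are Cohen--Macaulay, then so is $R$.
\end{lemm}

\begin{proof}
We use the following consequence of the Auslander--Buchsbaum
formula~\cite[Theorem~19.1]{Ma}, applied at the maximal ideals. If a
domain $D$ is a quotient of a polynomial ring $S$ in finitely many
variables over a field, then $D$ is Cohen--Macaulay if and only if its
projective dimension satisfies $\pd_S D \leq \dim S - \dim D$.

The claim is clear if $I = 0$, so let $I \neq 0$. Comparing
transcendence degrees we get $\dim R = \dim B$ and $\dim C = \dim B -
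1$. Present $B$ as a quotient of a polynomial ring $S$ over $F$ and
put $c = \dim S - \dim B$. Localizing~\eqref{seq} with respect to $F
[T] \setminus \{ 0 \}$ we obtain an exact sequence
\[
0 \to I \otimes_F F (T) \to B \otimes_F F (T) \to C \to 0
\]
of modules over $S' = S \otimes_F F (T)$, which is a polynomial ring
over $F (T)$ with $\dim S' = \dim S$. By the assumptions, $\pd_S B
\leq c$ and $\pd_{S'} C \leq c + 1$. The extension $S \subseteq S'$ is
faithfully flat, so it preserves the projective dimensions of finitely
generated modules. Therefore
\[
\pd_S I \leq \max \{ \pd_S B, \, \pd_{S'} C - 1 \} \leq c.
\]
Hence $I [T]$ and $B [T]$ have projective dimension at most $c$ over
$S [T]$, and~\eqref{seq} gives
\[
\pd_{S [T]} R \leq c + 1 = \dim S [T] - \dim R. \qedhere
\]
\end{proof}

The last lemma serves only for the assertions on rational
singularities and is not needed for Theorem~\ref{theomain}. A finitely
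generated domain $D$ over a field of characteristic zero has rational
singularities if it is normal and $H^i (Y, \calO_Y) = 0$ for all $i >
0$ and for some, equivalently every, resolution of singularities $Y
\to \Spec D$ (see~\cite[Section~5.1]{KM}).

\begin{lemm} \label{lemmrat}
Assume that $F$ has characteristic zero and $R$ is normal. If $B$ and
$C$ have rational singularities, then so does $R$.
\end{lemm}

\begin{proof}
Again we may assume that $I \neq 0$. Resolving the closure of the
graph of $f$, we find a resolution $Y \to \Spec B$ on which $f$
defines a morphism $\varphi : Y \to \bbP^1_F$. Let $Y_0 = \varphi^{-1}
(\bbA^1_F)$. The morphism $Y_0 \to \Spec B [T]$ is proper, as a base
change of the proper morphism $Y \to \Spec B \times \bbP^1_F$. It
factors through the closed subscheme $\Spec R$ and is a resolution of
it. By localization we get a resolution of $\Spec C$, so $H^i (Y_0,
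\calO_Y) \otimes_R C = 0$ for $i > 0$.

Thus any $\xi \in H^i (Y_0, \calO_Y)$, $i > 0$, is annihilated by $h
(f)$ for some nonzero $h \in F [T]$. Let $Z \subset \bbA^1_F$ be the
finite set of zeros of $h$ and $Y_1 = \varphi^{-1} (\bbP^1_F \setminus
Z)$. Then $Y = Y_0 \cup Y_1$. Since $h (f)$ is invertible on $Y_0 \cap
Y_1$, the class $\xi$ restricts to zero there. By the Mayer--Vietoris
sequence, $(\xi, 0)$ comes from $H^i (Y, \calO_Y) = 0$. Hence $\xi =
0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theofrac}]
We use induction on $n$, for all $F$ and $m$ simultaneously. The case
$n = 0$ holds because $F$ is algebraically closed in $K$. Let $n > 0$,
$B = F [f_1, \ldots, f_{n - 1}]$ and $f = f_n$. The theorem holds for
$B$ by induction, so we may assume that $f \notin F$. Then $f$ is
transcendental over $F$.

Write $f = (a_0 + \sum_j a_j X_j) / (b_0 + \sum_j b_j X_j)$ with $a_j,
b_j \in F$. In $K$ we have
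\[
(a_0 - f b_0) + (a_1 - f b_1) X_1 + \cdots + (a_m - f b_m) X_m = 0.
\]
Since $f \notin F$, we may number the variables so that $(a_m, b_m)
\neq (0, 0)$, and then $a_m - f b_m \neq 0$. Thus $X_m$ is a
polynomial of degree at most one in $X_1, \ldots, X_{m - 1}$ over the
field $F' = F (f)$. It follows that $K = F' (X_1, \ldots, X_{m - 1})$.
The elements $X_1, \ldots, X_{m - 1}$ are algebraically independent
over $F'$, because $K$ has transcendence degree $m - 1$ over $F'$.
Substituting for $X_m$, we see that $f_1, \ldots, f_{n - 1}$ are
linear fractions over $F'$ in these variables. Hence the inductive
hypothesis applies also to
\[
C = F' [f_1, \ldots, f_{n - 1}] \subseteq K.
\]
Lemmas~\ref{lemmnormal}, \ref{lemmCM} and~\ref{lemmrat} now give the
three assertions for $R = B [f] = F [f_1, \ldots, f_n]$.
\end{proof}

\section{Parametrization of orbits by linear fractions}
\label{sectorb}

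The entries of $g \cdot P$ need not be linear fractions in the entries
of $g$, because of the determinant in $g_z^{-1}$. We remove it by
rescaling at all vertices of $Q^-$ at once. A similar rescaling occurs
in the proof of~\cite[Lemma~3.1]{BZ}, where it is part of a
parametrization by polynomials.

\begin{proof}[Proof of Theorem~\ref{theospec}]
We write the points of $\GL (\bd)$ as pairs $(X, y)$, where $X =
(X_{ij}) \in \GL (2)$ and $y = (y_x)_{x \neq z}$ is a family of
nonzero scalars. Recall that
\[
(\det X) X^{-1} = \adj X =
\begin{bmatrix}
X_{22} & -X_{12} \\ -X_{21} & X_{11}
\end{bmatrix}
\]
depends linearly on $X$. Define $g = g (X, y) \in \GL (\bd)$ by
\[
g_z = X, \qquad g_x = y_x \text{ for } x \in Q^+, \qquad g_x =
\frac{\det X}{y_x} \text{ for } x \in Q^-.
\]
The map $(X, y) \mapsto g (X, y)$ is an involution of the variety $\GL
(\bd)$. Hence the image of the morphism
\[
\Phi : \GL (\bd) \to \rep_Q (\bd), \qquad \Phi (X, y) = g (X, y)
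\cdot P,
\]
is the orbit of $P$. Consequently, $k [\ol{\calO}_P]$ is isomorphic to
the subalgebra of the rational function field $k (X_{ij}, y_x)$
generated by the entries of the matrices $\Phi (X, y)_\alpha$. Since
$z$ separates $Q$, these matrices are
\[
\Phi (X, y)_\alpha =
\begin{cases}
y_{t \alpha} P_\alpha / y_{s \alpha}, & s \alpha, t \alpha \in Q^+,
\\
X P_\alpha / y_{s \alpha}, & s \alpha \in Q^+, \; t \alpha = z,
\\
P_\alpha (\adj X) / y_{t \alpha}, & s \alpha = z, \; t \alpha \in Q^-,
\\
y_{s \alpha} P_\alpha / y_{t \alpha}, & s \alpha, t \alpha \in Q^-.
\end{cases}
\]
All their entries are linear fractions, so Theorem~\ref{theofrac}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theomain}]
Take $Q$, $\bd$ and $P$ as in Proposition~\ref{propred}. The variety
$\GL (d) \times \ol{\calO}_P$ maps smoothly onto both $\ol{\calO}_P$
and $\ol{\calO}_M$, so it suffices to show that $\ol{\calO}_P$ is
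normal and Cohen--Macaulay. In case~(a) this holds because complete
intersections are Cohen--Macaulay. In case~(b) the vertex $z$
separates $Q$: for the displayed quiver let $Q^+$ and $Q^-$ consist of
the vertices to the right and to the left of $z$, respectively, and
for its opposite interchange the two sets. Thus
Theorem~\ref{theospec} completes the proof.
\end{proof}

\end{document}
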